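\documentclass[aps,onecolumn,preprint]{revtex4-1}
\usepackage{amssymb,amsfonts,amsmath,bm}
\setcitestyle{super}
\newcommand{\heading}[1]{\begin{center}{\bf\large #1}\end{center}}
\newcommand{\method}[1]{\medskip\noindent{\bf #1}}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Exact Three-Dimensional Nanoscale MRI of Multiple Nuclear Species with a Single NV Centre}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\heading{Abstract}

Nitrogen-vacancy (NV) centres in diamond can distinguish several nuclear species in a nanoscale sample, but the arrangement of the nuclei is usually found by fitting an assumed structure. Here we show theoretically that one NV centre can measure a three-dimensional Fourier transform of the distribution of a chosen spin-1/2 species, in coordinates set by its own dipole field. The bias field stays aligned with the NV axis, and no applied gradient, nuclear polarization or reference sample is needed. For ideal pulses and rapid decoupling, the inversion formula is exact for any number of nuclei. We bound the image error and prove that the sequence reaches 46\% of the spatial bandwidth allowed to any NV protocol in the same time. We also exhibit pairs of $\ell$-layer films that standard NV depth profiling cannot distinguish in fewer than of order $64^{\ell}/\ell^{6}$ repetitions, and that the new sequence distinguishes in $O(\ell^{6}\ln^{3}\ell)$. For protons 4 nm from the sensor along its axis, 2 ms of encoding gives a calculated resolution of 0.6 nm or better in all directions. No experiments or simulations are reported.

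\newpage

Shallow NV centres detect the nuclear magnetic resonance (NMR) of statistically polarized spins outside the diamond\cite{Mamin13,Staudacher13}. DeVience {\em et al.}\cite{DeVience} extended this technique to $^1$H, $^{19}$F and $^{31}$P and used it for magnetic resonance imaging (MRI), with about 500 nm lateral resolution. In the vertical direction they inferred a proton layer $0.8\pm0.2$ nm thick by fitting two uniform layers of assumed density. Scanning probes have reached a lateral resolution of about 12 nm\cite{Rugar15}, but depth measurements still rely on an assumed profile\cite{Pham16}. A recent study that assumed the density of water, for example, found adsorbate layers several nanometres thick\cite{Daniel26}. The difficulty is that each resonance dip supplies a single weighted integral of the density. Here we derive a measurement that instead supplies the Fourier transform of a whole three-dimensional distribution, and we prove bounds on its resolution and cost.

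The dipole field of the NV spin has long been recognized as an imaging gradient. Ajoy {\em et al.}\cite{Ajoy15} combined it with a quantum memory and homonuclear decoupling, and Laraoui {\em et al.}\cite{Laraoui15} proposed using it to label nuclei with a position-dependent polarization. Two-dimensional hyperfine spectra have been recorded for small groups of $^{13}$C spins\cite{Boss16,Herb24}. Clusters of tens of $^{13}$C spins inside the diamond have been mapped from internuclear couplings\cite{Abobeih19}, or by fitting the precession of hyperpolarized nuclei with simulated annealing\cite{Cujia22}. The closest work on dense external samples is that of Perunicic {\em et al.}\cite{Perunicic16,Perunicic21}, who address slices of constant dipolar coupling, linearize the many-spin signal by taking its logarithm, and invert the slice data numerically. Their simulations reach \aa ngstr\"om resolution. That scheme obtains its second and third dimensions by tilting the bias field, which, as they note, degrades NV readout\cite{Perunicic21}.

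We add three things to this work. The first is a pulse cycle that encodes any component of the hyperfine vector at fixed bias field while decoupling the nuclei from one another. The second is an identity that turns the many-spin signal into a Fourier transform, without a weak-coupling approximation and without resolving individual lines. The third is a set of upper and lower bounds for the resulting images. To our knowledge, no earlier NV imaging scheme for dense samples has an exact inversion with such guarantees.

\heading{The Fourier NV NMR Sequence}

We place the NV centre at the origin, with its axis and the bias field along $z$. The sample lies in a half-space whose boundary is a distance $d$ away. A nucleus at $\bm r_j$ couples to the NV spin through $S_z\,\bm a_j\cdot\bm I_j$, where $\bm a_j=\bm a(\bm r_j)$ and
\begin{equation}
\bm a(\bm r)=\frac{A}{r^3}\,(3\cos\vartheta\,\hat{\bm r}-\hat{\bm z}),\qquad A=\frac{\mu_0\hbar|\gamma_e\gamma_n|}{4\pi}.
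\label{eq:a}
\end{equation}
Here $\vartheta$ is the polar angle, an overall sign is absorbed into the pulse timing, and $A=2\pi\times79$ kHz\,nm$^3$ for $^1$H.

Our results hold in the following model. The nuclei have spin 1/2, do not move during a repetition of the sequence (a shot), and are returned to the maximally mixed state between shots. They have resonance offsets and dipolar couplings, treated in the usual high-field approximation. Microwave and radio-frequency (RF) pulses are ideal and instantaneous, and the RF pulses act only on the target species. Relaxation and scalar couplings are neglected unless stated otherwise. Each shot returns a number with variance at most $\sigma^2$, where $\sigma=1$ for projective readout.

The basic element is a cycle of twelve windows. RF pulses carry the target nuclei through the twelve rotations of a tetrahedron, which averages out their offsets and their homonuclear and heteronuclear dipolar couplings\cite{Cory90,Read25}. Within each window, microwave pulses exchange the NV states $\ket{+1}$ and $\ket{-1}$ twice per nuclear Larmor period\cite{Mamin14}. The duty cycle of this exchange sets the coupling to $a_z$, and its phase sets the coupling to $a_x$ and $a_y$. We show in the Methods that, for any nuclear axis $\bm e$ and any vector $\bm k$ with
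\begin{equation}
|\bm k|\le k_{\max}=0.46\,T,
\label{eq:kmax}
\end{equation}
the average Hamiltonian acting for a time $T$ produces the gate
\begin{equation}
W_{\bm e}(\bm k)=\exp\Big[-iS_z\sum_j(\bm k\cdot\bm a_j)\,\bm e\cdot\bm I_j\Big].
\label{eq:gate}
\end{equation}
The sum runs over the target species only. The vector $\bm k$ has units of time and plays the role of the wave vector in conventional MRI.

A shot uses this gate three times, in the pattern of correlation spectroscopy\cite{Laraoui13}. First, the NV spin is prepared in $(\ket{+1}+\ket{-1})/\sqrt2$ and a short sensing gate $W_x(\bm s)$ is applied. Second, a microwave pulse maps $(\ket{+1}+e^{i\alpha}\ket{-1})/\sqrt2$ to $\ket{+1}$ and $(\ket{+1}-e^{i\alpha}\ket{-1})/\sqrt2$ to $\ket0$. The phase $\alpha$ is chosen at random from $\{0,\pi/2\}$, and a random sign on $\ket0$ removes the coherence between the two outcomes. Third, a long encoding gate $W_z(\bm k)$ is applied, together with a uniform nuclear rotation by an angle $\psi$ about $z$. Only NV populations need survive this step. Finally, the mapping pulse is undone, $W_x(-\bm s)$ is applied, and the NV spin is read out in the basis $(\ket{+1}\pm\ket{-1})/\sqrt2$, with values $\pm1$.

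Let $C(\bm k,\psi)$ be the mean outcome and put $\theta_j=\bm s\cdot\bm a_j$. Then (see Methods)
\begin{equation}
L(\bm k,\psi)\equiv4C(\bm k,\psi)-2C(0,\psi)=\prod_j\big[\cos^2\theta_j+\sin^2\theta_j\cos(\bm k\cdot\bm a_j+\psi)\big].
\label{eq:L}
\end{equation}
The sensing strength can be set without knowledge of the sample. We increase $|\bm s|$ from zero, stopping no later than the point where $L(0,\pi)$ first falls to $1/e$. This ensures that $1/e\le L\le1$ for all $\bm k$ and $\psi$.

Equation (\ref{eq:L}) is exact for the average Hamiltonian. For a finite cycle time $t_c$ and total duration $T_{\rm tot}$, the error in $C$ is at most
\begin{equation}
c\,\Omega^2\,t_c\,T_{\rm tot},
\label{eq:cycle}
\end{equation}
where $c$ is an absolute constant and $\Omega$ is a coupling scale defined in the Methods. For a given depth and minimum internuclear distance, $\Omega$ stays bounded as the sample grows. The rapid-decoupling limit $t_c\to0$, which we take from here on, is therefore uniform in the number of nuclei.

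\heading{Multi-Species MRI with a Single NV}

The product in equation (\ref{eq:L}) mixes the contributions of all the nuclei, and even its logarithm is a nonlinear function of each phase factor. Our central result is that one harmonic in $\psi$ removes both complications:
\begin{equation}
F(\bm k)\equiv\int_0^{2\pi}\frac{d\psi}{2\pi}\,e^{-i\psi}\ln L(\bm k,\psi)=\sum_j q_j\,e^{i\bm k\cdot\bm a_j},\qquad
q_j=\frac{1-\sqrt{\cos2\theta_j}}{1+\sqrt{\cos2\theta_j}}.
\label{eq:F}
\end{equation}
The weight $q_j\approx\theta_j^2/2$ is a known function of $\bm a_j$, and $\sum_jq_j\le1/4$. Equation (\ref{eq:F}) holds for every fixed arrangement of nuclei and includes the back-action of the sensor to all orders. It also holds in a continuum model, in which positions are drawn for each shot from a Poisson distribution of density $\rho(\bm r)$. The sum then becomes $\int\rho\,q\,e^{i\bm k\cdot\bm a}d^3r$, with $q=\frac12\sin^2\theta$.

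The map $\bm r\mapsto\bm a(\bm r)$ is one-to-one on the sample away from the plane $\vartheta=\pi/2$. Three orthogonal choices of $\bm s$ give every nucleus a non-zero weight in at least one data set. Noise-free data therefore determine the position of every target nucleus off that plane. For an NV centre normal to a (111) surface, this is the entire sample. Positions and densities are absolute, since they involve only $A$ and the pulse timings, so the distance from sensor to sample is part of the image. Retuning the pulses to another Larmor frequency gives an image of another species in the same coordinates.

With a finite range of $\bm k$, the resolution depends on the weakest gradient of $\bm a$, which is $G=3A|\cos\vartheta|/r^4$. The half-period of the finest spatial modulation measured in every direction is
\begin{equation}
\delta_{\rm N}=\frac{\pi}{k_{\max}G}=\frac{\pi r^4}{1.38\,A\,T\,|\cos\vartheta|}.
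\label{eq:res}
\end{equation}
For protons on the NV axis and $T=2$ ms, this is 0.19, 0.59 and 1.4 nm at $r=3$, 4 and 5 nm. The resolution along the axis is finer by a factor of two. The values for $^{19}$F and $^{31}$P are larger by factors of 1.06 and 2.5.

Little more bandwidth can be obtained from the NV field. In any protocol of duration $T$, with arbitrary pulses, ancillas and intermediate measurements, every outcome probability is a function of $\bm a_j$ whose Fourier components lie in $|\bm k|\le T$ (see Methods). When encoding dominates the duration of a shot, equation (\ref{eq:kmax}) is within a factor of 2.2 of this limit in all directions. As in optics, prior knowledge can still locate an isolated spin more precisely than the band limit, and internuclear couplings can carry further information.

To form an image, we draw $\bm k$ from any distribution in the accessible ball and draw $\psi$ uniformly. Writing $\bm a_0=\bm a(\bm r_0)$ and using $\mathbb E$ for the average, equation (\ref{eq:F}) gives
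\begin{equation}
\mathcal I(\bm r_0)\equiv\mathbb E\big[\cos(\bm k\cdot\bm a_0+\psi)\ln L\big]=\sum_jq_jK(\bm a_j-\bm a_0),\qquad K(\bm x)=\mathbb E\cos(\bm k\cdot\bm x).
\label{eq:image}
\end{equation}
The point spread function $K$ is known in advance and no fitting is involved. In the Methods we construct an unbiased estimate of $\mathcal I$ whose root-mean-square error at every point is at most
\begin{equation}
25\,\sigma/\sqrt n,
\label{eq:noise}
\end{equation}
where $n$ is the mean total number of shots. The same shots serve all image points, and the bound does not depend on the number of nuclei.

The image can also be localized with a guaranteed bound on leakage. Take a closed ball $\mathcal B$ of diameter $\delta$ centred on $\bm r_0$, lying in the sample and avoiding the plane $\vartheta=\pi/2$, and let $G$ now denote the minimum gradient in $\mathcal B$. A truncated Gaussian distribution of $\bm k$ gives
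\begin{equation}
\Big|\mathcal I(\bm r_0)-\sum_{\bm r_j\in\mathcal B}q_j\,e^{-|\bm a_j-\bm a_0|^2/2h^2}\Big|\le e^{-\Lambda},\qquad
\Lambda=\frac{k_{\max}G\delta}{4\sqrt2},\quad h=\frac{G\delta}{\sqrt{8\Lambda}},
\label{eq:local}
\end{equation}
whatever the arrangement of nuclei outside $\mathcal B$.

\heading{Probing Layers on the Diamond Surface}

We now return to depth profiling. In the standard model of NV NMR\cite{DeVience,Pham16}, which also covers spin-lock detection\cite{Daniel26}, a sensor at depth $d'$ gives a binary outcome with contrast $e^{-\chi}$, where
\begin{equation}
\chi=\kappa\int_0^\infty\frac{\rho(\zeta)\,d\zeta}{(d'+\zeta)^4}.
\label{eq:standard}
\end{equation}
Here $\zeta$ is the height above the surface, and $\kappa$ depends on the pulse sequence but not on the profile. One might hope to recover $\rho(\zeta)$ by combining many sensor depths. The following example shows that the cost is exponential.

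Divide a film of thickness $d$ into an odd number $\ell\ge3$ of equal layers, labelled $i=0,\dots,\ell-1$. Consider two samples with density $\rho_0$ above the film and
\begin{equation}
\rho_\pm=\rho_0\left[1\pm(-1)^i\binom{\ell-1}{i}\Big/\binom{\ell-1}{(\ell-1)/2}\right]
\label{eq:films}
\end{equation}
in layer $i$. Both densities lie between 0 and $2\rho_0$. The middle layer is empty in one sample and has density $2\rho_0$ in the other. Nevertheless, for every $d'\ge d$,
\begin{equation}
\frac{|\chi_+-\chi_-|}{\chi_++\chi_-}\le\epsilon_\ell=\frac{(\ell+1)(\ell+2)}{2\binom{2\ell}{\ell}\binom{\ell-1}{(\ell-1)/2}}=O(\ell^3\,8^{-\ell}).
\label{eq:eps}
\end{equation}
Any procedure in this model that identifies the sample with probability $3/4$ needs
\begin{equation}
n\ge(\artanh\epsilon_\ell)^{-2}
\label{eq:lower}
\end{equation}
shots. This remains true with perfect readout, exactly known depths, and adaptive choices of $\kappa$ and $d'\ge d$. The bound exceeds $3\times10^9$ for nine layers and $5\times10^{12}$ for eleven, and grows as $64^\ell/\ell^6$. It does not rule out the fitting of a single thickness, but it shows that standard data cannot check the assumed profile in detail.

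The Fourier sequence distinguishes the same two samples by imaging a point in the middle layer. In the continuum model with $\rho_0d^3\ge1$, one NV centre at depth $d$, with its axis not parallel to the surface, succeeds with probability $3/4$ using
\begin{equation}
n=O(\sigma^2\ell^6\ln^3\ell)\quad\text{shots, each of duration}\quad O\big((d^3/A)\,\ell\ln\ell\big).
\label{eq:upper}
\end{equation}
The cost of resolving these layers thus falls from exponential to polynomial. The resource responsible is encoding time: equation (\ref{eq:standard}) uses only the strength of the nuclear field, whereas equation (\ref{eq:F}) uses the precession of each nucleus in the field of the sensor.

\heading{Outlook}

We have shown that a single NV centre at fixed bias field gives direct Fourier access to a dense, unpolarized, multi-species sample, with a bandwidth close to the largest possible. The additional hardware is an RF coil and two-frequency microwave control. RF control of nanoscale nuclear ensembles during NV correlation measurements has recently been demonstrated\cite{Martin26}.

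An experiment will be demanding. The $r^4$ dependence in equation (\ref{eq:res}) calls for an immobilized sample and an NV centre about 3 nm deep, with a population lifetime longer than the encoding time. As an estimate, for a uniform sample on a (111) surface with $d=3$ nm, a 1 nm$^3$ voxel at $r=3.5$ nm carries a weight near 0.019. Equation (\ref{eq:noise}) then gives a signal-to-noise ratio of three after about $1.6\times10^7\sigma^2$ shots, or $9\sigma^2$ hours at 2 ms per shot before overheads. We have not analysed pulse errors or finite pulse widths. Equation (\ref{eq:cycle}) establishes convergence, but it is too conservative to certify a practical cycle time for protonated solids. That will require higher-order decoupling, of the kind that has narrowed proton lines 500-fold in force-detected MRI\cite{Rose18}. If such control can be combined with shallow NV centres, the structure of adsorbates and thin films could be measured without first being assumed.

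\heading{Methods}

Throughout, $\langle X\rangle$ is the trace over all nuclei divided by the dimension of their Hilbert space. The symbol $c$ denotes a positive constant that may change from line to line.

\method{Pulse cycle.} Exchanging $\ket{+1}$ and $\ket{-1}$ replaces $S_z$ by $f(t)S_z$, with $f=\pm1$, and has no effect on the population of $\ket0$. Let $f$ have the period of the target Larmor precession, of angular frequency $\omega$. In the nuclear rotating frame, the coupling averages to $S_z\,\bm a_j\cdot M\bm I_j$. The matrix $M$ multiplies the $z$ component by $f_0=\overline{f}$ and acts on the $xy$ plane as multiplication by the complex number $f_1=\overline{fe^{i\omega t}}$. If $f=+1$ on a fraction $(1+f_0)/2$ of the period, centred at phase $\phi$, then $f_1=(2/\pi)\cos(\pi f_0/2)e^{i\phi}$. Using phases $\phi\pm\xi$ in the two halves of a window multiplies $f_1$ by $\cos\xi$. We can therefore realize any pair with
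\begin{equation}
|f_0|\le1,\qquad|f_1|\le(2/\pi)\cos(\pi f_0/2).
\label{eq:feasible}
\end{equation}
We assume that no other Larmor frequency is an integer multiple of $\omega$. Other species then couple to the NV spin only through $f_0S_za_zI_z$.

Let $\mathcal G$ be the group of twelve rotations generated by cyclic permutations of the coordinate axes and $\pi$ rotations about them. In window $g\in\mathcal G$, the accumulated RF rotation replaces each target $\bm I_j$ by $g\bm I_j$. The $\pi$ rotations cancel vectors and off-diagonal tensor elements, while the permutations equalize diagonal elements. Hence $\sum_gg=0$, and $\sum_gg^{\mathsf T}Qg=0$ for every traceless symmetric $Q$. The first relation removes the target offsets and heteronuclear couplings. The second removes the homonuclear dipolar couplings.

Put $\bm e_0=(1,1,1)/\sqrt3$. Its images $\bm v=g\bm e_0$ are four vectors with components $\pm1/\sqrt3$, two with each sign of $v_z$. Given $\bm u=\bm k/T$, we use in window $g$ the matrix $M_{\bm v}$ defined by
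\begin{equation}
f_0=u_z/v_z,\qquad f_1=(u_x+iu_y)/(v_x+iv_y),
\end{equation}
so that $M_{\bm v}\bm v=\bm u$. The three rotations that send $\bm e_0$ to a given $\bm v$ differ by threefold rotations about $\bm e_0$, so their average is $\bm v\bm e_0^{\mathsf T}$. Therefore
\begin{equation}
\frac1{12}\sum_gM_{g\bm e_0}\,g=\frac14\sum_{\bm v}M_{\bm v}\bm v\,\bm e_0^{\mathsf T}=\bm u\,\bm e_0^{\mathsf T}.
\end{equation}
The average coupling is $S_z\sum_j(\bm u\cdot\bm a_j)\,\bm e_0\cdot\bm I_j$. Since $f_0$ averages to zero over the cycle, the other species and any static NV Zeeman shift drop out. The terms internal to the other species commute with all target and NV operators and do not affect the signal. RF rotations before and after the gate turn $\bm e_0$ into any axis $\bm e$.

It remains to check equation (\ref{eq:feasible}). We have $|f_0|=\sqrt3|u_z|$ and $|f_1|^2=\frac32(u_x^2+u_y^2)$, so it suffices that $|\bm u|^2$ not exceed the minimum of
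\begin{equation}
\frac{x^2}{3}+\frac{4}{3\pi^2}(1+\cos\pi x),\qquad0\le x\le1.
\end{equation}
The derivative is $\frac23x[1-2\sin(\pi x)/\pi x]$, which changes sign once, at $x\approx0.603$. The minimum is $0.213\ldots>0.46^2$. This proves equations (\ref{eq:kmax}) and (\ref{eq:gate}).

\method{Signal and Fourier identity.} Let $U_\pm$ and $U'_\pm$ be the nuclear propagators in the first and last gates for NV states $\ket{\pm1}$. Put $X=U_+U_-^\dagger$ and $X'=U_+'^\dagger U_-'$. Label the storage levels $\ket{+1}$ and $\ket0$ by $b=+$ and $b=-$, and let $R_b$ be the corresponding nuclear propagator during encoding.

Storage in level $b$ has Kraus operator $(U_++be^{-i\alpha}U_-)/2$. It leaves the nuclei in an unnormalized state proportional to $\frac12[1+b\re(e^{i\alpha}X)]$, where $\re Y=(Y+Y^\dagger)/2$. On this branch the last gate and readout measure $b\re(e^{i\alpha}X')$. In the sum over $b$, the terms not containing $X$ cancel. The average over $\alpha$ removes the terms in $e^{\pm2i\alpha}$, leaving
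\begin{equation}
C=\frac14\sum_{b=\pm}\re\big\langle X'^\dagger R_bXR_b^\dagger\big\rangle.
\label{eq:trace}
\end{equation}
For the average Hamiltonian, $X=X'=e^{-i\Phi}$ with $\Phi=2\sum_j\theta_jI_j^x$. The operator $R_b$ rotates spin $j$ about $z$ by $\varphi_j$, where $\varphi_j=\bm k\cdot\bm a_j+\psi$ for $b=+$ and $\varphi_j=\psi$ for $b=-$. The trace factorizes, and spin $j$ contributes $\cos^2\theta_j+\sin^2\theta_j\cos\varphi_j$. Thus $4C(\bm k,\psi)$ is the product in equation (\ref{eq:L}) plus the same product at $\bm k=0$, which proves that equation.

We have $L(0,\pi)=\prod_j\cos2\theta_j$. As $|\bm s|$ increases, no factor can reach zero before the product falls to $1/e$. Hence all $|\theta_j|<\pi/4$, and each factor in equation (\ref{eq:L}) lies between $\cos2\theta_j$ and 1. The definition of $q_j$ is equivalent to $\sin^2\theta_j=2q_j/(1+q_j)^2$, so that
\begin{equation}
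\cos^2\theta_j+\sin^2\theta_j\cos\varphi_j=\frac{|1+q_je^{i\varphi_j}|^2}{(1+q_j)^2}.
\end{equation}
Since $0\le q_j<1$, the logarithm has the absolutely convergent expansion
\begin{equation}
\ln L=-2\sum_j\ln(1+q_j)+2\sum_j\sum_{p\ge1}\frac{(-1)^{p+1}q_j^p}{p}\cos\big[p(\bm k\cdot\bm a_j+\psi)\big].
\end{equation}
Only $p=1$ contributes to the coefficient of $e^{i\psi}$, which proves equation (\ref{eq:F}). Also, $-\ln\cos2\theta_j=4\artanh q_j\ge4q_j$, giving $\sum_jq_j\le1/4$.

In the continuum model, the Poisson average of the product is
\begin{equation}
L=\exp\Big\{-\int\rho\,\sin^2\theta\,[1-\cos(\bm k\cdot\bm a+\psi)]\,d^3r\Big\}.
\end{equation}
Its logarithm has the stated first harmonic, and $L(0,\pi)\ge1/e$ again gives $L\ge1/e$ and $\int\rho q\le1/4$.

Independent nuclear dephasing during encoding multiplies $\cos\varphi_j$ by a factor $\lambda_j\le1$. If $T$ is held fixed and $\lambda_j$ does not depend on $\bm k$ or $b$, the same expansion applies with $2q_j/(1+q_j^2)=\lambda_j\tan^2\theta_j$. Such dephasing lowers the weights without blurring the image.

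\method{Dipolar coordinates.} Equation (\ref{eq:a}) is even in $\bm r$. For $\vartheta<\pi/2$, the vector $\bm a$ has the same azimuth as $\bm r$ and has polar angle $\vartheta+\arctan(\frac12\tan\vartheta)$. This angle increases strictly from 0 towards $\pi$, and so determines $\vartheta$. The magnitude $|\bm a|=A\sqrt{1+3\cos^2\vartheta}/r^3$ then determines $r$, as in the localization of single spins\cite{Boss16}. Only on the plane $\vartheta=\pi/2$ is $\bm a$ antiparallel to $z$. The sample cannot contain both $\bm r$ and $-\bm r$, so the map is one-to-one as claimed. For a finite sample $F$ is analytic, and its values in a ball determine all the points $\bm a_j$ of non-zero weight.

In the spherical basis, the Jacobian of $\bm a$ is
\begin{equation}
\frac{3A}{r^4}\begin{pmatrix}-2\cos\vartheta&-\sin\vartheta&0\\-\sin\vartheta&\cos\vartheta&0\\0&0&\cos\vartheta\end{pmatrix}.
\end{equation}
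The matrix has eigenvalues $\cos\vartheta$ and $\frac12\big(-\cos\vartheta\pm\sqrt{4+5\cos^2\vartheta}\big)$. The smallest in magnitude is $\cos\vartheta$, which gives $G$. The local wave vectors of $e^{i\bm k\cdot\bm a(\bm r)}$ therefore cover a ball of radius $k_{\max}G$, giving equation (\ref{eq:res}).

To prove equation (\ref{eq:local}), consider a straight segment that starts at $\bm a_0$ and is shorter than $G\delta/2$. The local inverse map lifts it to a curve shorter than $\delta/2$, which cannot leave $\mathcal B$. By injectivity, every nucleus outside $\mathcal B$ has $|\bm a_j-\bm a_0|\ge G\delta/2$. Draw each component of $\bm k$ from a centred Gaussian of variance $h^{-2}$, so that $K(\bm x)=e^{-|\bm x|^2/2h^2}$. The nuclei outside $\mathcal B$ then contribute at most $\frac14e^{-\Lambda}$. Draws with $|\bm k|>k_{\max}$ are assigned the value zero. Since $\mathbb E\,e^{h^2|\bm k|^2/4}=2^{3/2}$ and $h^2k_{\max}^2/4=\Lambda$, they have probability at most $2^{3/2}e^{-\Lambda}$. Because $|F|\le1/4$, the total error is at most $\frac14(1+2^{3/2})e^{-\Lambda}<e^{-\Lambda}$.

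\method{Statistical error.} We remove the bias of the logarithm by randomly truncating its series\cite{Rhee15}. Round $\sigma^2$ up to an integer, and put $L_0=(1+e^{-1})/2$ and $y=1-L/L_0$, so that $|y|\le\tanh\frac12$. At a given setting, a batch of $180\sigma^2$ shots at $\bm k$ and $90\sigma^2$ shots at $\bm k=0$ estimates $L$ without bias and with variance at most $16/180+4/90=2/15$. It gives an unbiased estimate $Y$ of $y$ with
\begin{equation}
\mathbb EY^2\le\tanh^2\tfrac12+\frac{2}{15L_0^2}<\frac12.
\end{equation}
Draw an integer $J\ge1$ with $\Pr(J\ge p)=2^{1-p}$, measure $J$ independent batches, and form
\begin{equation}
Z=-\sum_{p=1}^{J}\frac{2^{p-1}}{p}\,Y_1\cdots Y_p.
\end{equation}
For $p\le p'$, the expected product of terms $p$ and $p'$ has magnitude $2^{p-1}(\mathbb EY^2)^p|y|^{p'-p}/pp'\le|y|^{p'-p}/2p^2$. The series therefore converges in mean square, with
\begin{equation}
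\mathbb EZ=-\sum_{p\ge1}\frac{y^p}{p}=\ln\frac{L}{L_0},\qquad
\mathbb EZ^2\le\frac{\pi^2}{12}\,\frac{1+|y|}{1-|y|}\le\frac{e\pi^2}{12}.
\end{equation}
The constant $\ln L_0$ disappears on averaging over $\psi$. Thus $Z\cos(\bm k\cdot\bm a_0+\psi)$ has mean $\mathcal I(\bm r_0)$ and variance at most $e\pi^2/24$. Since $\mathbb EJ=2$, each setting costs $540\sigma^2$ shots on average. The mean over independent settings has variance at most $604\sigma^2/n$, which proves equation (\ref{eq:noise}).

The voxel weight quoted in the Outlook is a small-angle estimate with $\bm s$ along $z$. The integral of $a_z^2$ over the half-space is $\pi A^2/4d^3$. With total weight $1/4$, a small volume $V$ on the axis has weight $4Vd^3/\pi r^6$.

\method{Bandwidth limit.} Include all ancillas, environments and measurement records in a unitary description. An outcome probability is then $P(\bm a_j)=\operatorname{Tr}[E\,U(\bm a_j)\varrho\,U(\bm a_j^*)^\dagger]$, with $0\le E\le1$ and all other couplings fixed. This expression is entire in $\bm a_j$. At $\bm a_j+i\bm y$, the anti-Hermitian part of the Hamiltonian has norm at most $|\bm y|/2$. Hence $\|U\|\le e^{T|\bm y|/2}$ and $|P|\le e^{T|\bm y|}$. By the Paley--Wiener--Schwartz theorem\cite{Hormander}, an entire function obeying this bound has a Fourier transform supported in $|\bm k|\le T$.

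\method{Layered films.} Let $\delta=d/\ell$, and let $g(\zeta)$ equal $(-1)^i\binom{\ell-1}{i}$ in layer $i$ and zero elsewhere. Its Laplace transform is $(1-e^{-\lambda\delta})^\ell/\lambda$. Using $(d'+\zeta)^{-4}=\frac16\int_0^\infty\lambda^3e^{-\lambda(d'+\zeta)}d\lambda$ and writing $x=d'/\delta$, we find
\begin{equation}
3d'^3\!\int_0^\infty\!\frac{g(\zeta)\,d\zeta}{(d'+\zeta)^4}=\frac12\int_0^\infty t^2e^{-t}(1-e^{-t/x})^\ell\,dt=\frac{x^3}{2}\Psi''(x),
\label{eq:laplace}
\end{equation}
where $\Psi(x)=\int_0^\infty e^{-xt}(1-e^{-t})^\ell dt=\ell!/\prod_{i=0}^\ell(x+i)$. The middle expression is positive and decreases with $x$, so it suffices to take $x=\ell$. Differentiating the product gives $\Psi''\le(\ell+1)(\ell+2)\Psi/x^2$, and $\ell\,\Psi(\ell)=1/\binom{2\ell}{\ell}$. Dividing equation (\ref{eq:laplace}) by the central binomial coefficient in equation (\ref{eq:films}) proves equation (\ref{eq:eps}).

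For the lower bound, write $e^{-\chi}=\cos\gamma$, so that the outcome probabilities are $\cos^2(\gamma/2)$ and $\sin^2(\gamma/2)$. The inequality $e^t-1\ge t^2$ for $t\ge0$ gives $d\gamma/d\ln\chi=\chi/\sqrt{e^{2\chi}-1}\le1/2$. Hence $|\gamma_+-\gamma_-|\le\artanh\epsilon_\ell\equiv\beta$. The overlap $\sum\sqrt{P_+P_-}$ of the two outcome distributions is at least $\cos(\beta/2)$ for every setting. Conditioning successively on earlier outcomes, the overlap for $n$ adaptive shots is at least $\cos^n(\beta/2)$. The total variation distance is then at most $[1-\cos^{2n}(\beta/2)]^{1/2}\le\sqrt n\,\beta/2$. Success with probability $3/4$ requires a distance of at least $1/2$, which proves equation (\ref{eq:lower}). Readout noise can only reduce the distance.

For the upper bound, centre a ball $\mathcal B$ of diameter $\delta$ in the middle layer, directly above the NV centre. Constants may now depend on the NV orientation. For large $\ell$, all singular values of the Jacobian in $\mathcal B$ are within constant factors of $A/d^4$. Choose $\bm s$ parallel to $\bm a_0$, with $|\bm s|^2A^2=d^3/9\rho_0$. Since $|\bm a|\le2A/r^3$ and $\int r^{-6}d^3r=\pi/6d^3$, both samples have $\int\rho\,\theta^2d^3r\le4\pi/27<1/2$, and so $L\ge1/e$. Moreover $|\theta|\le2/3$ everywhere, and $q\ge c/\rho_0d^3$ in $\mathcal B$.

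The Gaussian in equation (\ref{eq:local}) exceeds $e^{-1/2}$ in a ball of radius $c\delta/\sqrt\Lambda$. The localized signal is therefore at least $c\,\ell^{-3}\Lambda^{-3/2}$ for the filled layer, and zero for the empty one. With $\Lambda=4\ln\ell$, the leakage $\ell^{-4}$ is smaller than a quarter of this signal for large $\ell$. Equation (\ref{eq:noise}) and Chebyshev's inequality give the number of shots in equation (\ref{eq:upper}). By Markov's inequality, capping the random number of shots costs only a constant factor. The duration follows from $T=4\sqrt2\,\Lambda/(0.46\,G\delta)$, since the sensing gates take $O(d^3/A)$.

\method{Finite cycle time.} Here we consider a fixed arrangement of nuclei, with each gate lasting a whole number of cycles. In the frame of the pulses, the nuclear Hamiltonian for NV state $m$ is $H(t)+mV(t)$. The operator $H$ consists of one-spin terms $H_j$ and bilinear terms $H_{jl}$, and $V$ is the sum of the hyperfine terms of all species. Write $\|Y\|_p=\langle|Y|^p\rangle^{1/p}$, and let $\Omega$ be an upper bound on $\|H_j\|$, $(\sum_l\|H_{jl}\|^2)^{1/2}$ and $\|V\|_2$ for all $j$ and $t$. The squares of dipolar couplings are summable in three dimensions, so $\Omega$ can be chosen independently of sample size.

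We first bound $D=[H(t),\,\cdot\,]$ by counting Pauli strings, as in work on Frobenius light cones\cite{Tran20}. The weight of a string is the number of spins on which it acts. Let $O=\sum_SO_S$ have weight $w$, where $O_S$ collects the strings supported exactly on $S$. The one-spin terms preserve $S$ and contribute at most $2w\Omega\|O\|_2$. A bilinear term changes the weight by $\pm1$. The raising part has, on a set $S'$ of size $w+1$, the component $\sum_{l\in S'}\sum_{j\in S'\setminus l}[H_{jl},O_{S'\setminus l}]$. Applying Cauchy--Schwarz to these $w(w+1)$ terms and summing over $S'$ bounds its norm by $2w\sqrt{w+1}\,\Omega\|O\|_2$. The lowering part is the adjoint of the raising part. Thus $\|DO\|_2\le c\Omega\|O\|_2$ for weights up to two.

We also use hypercontractivity\cite{Montanaro10}: a Hermitian operator of weight at most $w$ satisfies $\|O\|_4\le3^{w/2}\|O\|_2$. Let $N$ be Hermitian of weight one with $\|N\|_2\le1$, and let $D'$ denote $D$ at another time. Then $\|DN\|_4\le c\Omega$ and $\|D'DN\|_2\le c\Omega^2$. From $De^{iN}=i\int_0^1e^{i\tau N}(DN)e^{i(1-\tau)N}d\tau$ and H\"older's inequality,
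\begin{equation}
\|De^{iN}\|_4\le c\Omega,\qquad\|D'De^{iN}\|_2\le\|D'DN\|_2+\|D'N\|_4\|DN\|_4\le c\Omega^2.
\label{eq:holder}
\end{equation}
The Leibniz rule extends these bounds to products of three such exponentials.

Each trace in equation (\ref{eq:trace}) is $\langle Y\rangle$ at the end of the evolution
\begin{equation}
\dot Y=\mathcal L_tY=-i\big[(H+mV)Y-Y(H+m'V)\big],\qquad Y(0)=1.
\end{equation}
Here $(m,m')=(1,-1)$ during sensing and $(1,1)$ or $(0,0)$ during encoding, with uniform RF rotations between gates. This evolution preserves the 2-norm. Under the averaged generator, $Y$ is always a product of at most three exponentials $e^{iN}$ with $\|N\|_2^2\le\sum_j\theta_j^2\le1/2$, where we used $-\ln\cos2\theta\ge2\theta^2$. For such $Y$, equation (\ref{eq:holder}), together with $\|V\|_4\le\sqrt3\,\Omega$ and $\|DV\|_2\le c\Omega^2$, bounds every term of $\mathcal L_{t'}\mathcal L_tY$ by $c\Omega^2$ in the 2-norm. The propagator over one cycle satisfies
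\begin{equation}
\mathcal U(t_c,0)Y=Y+\int_0^{t_c}\!\mathcal L_tY\,dt+\int_0^{t_c}\!dt\int_t^{t_c}\!dt'\;\mathcal U(t_c,t')\,\mathcal L_{t'}\mathcal L_tY.
\end{equation}
The averaged evolution has the same first two terms, and both remainders are at most $c\Omega^2t_c^2$. A telescoping sum over the $T_{\rm tot}/t_c$ cycles, with $|\langle Y\rangle|\le\|Y\|_2$, proves equation (\ref{eq:cycle}).

\end{document}
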